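\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\nc}{\newcommand}
\nc{\C}{\mathbb{C}} \nc{\QQ}{\mathbb{Q}} \nc{\PP}{\mathbb{P}}
\nc{\BD}{\mathbf{D}} \nc{\SN}{\mathsf{N}} \nc{\FS}{\mathfrak{S}}
\nc{\CA}{\mathcal{A}} \nc{\CB}{\mathcal{B}} \nc{\CC}{\mathcal{C}}
\nc{\CI}{\mathcal{I}} \nc{\CJ}{\mathcal{J}} \nc{\CK}{\mathcal{K}}
\nc{\CO}{\mathcal{O}} \nc{\CT}{\mathcal{T}}
\nc{\id}{\mathrm{id}} \nc{\op}{\mathrm{op}}
\DeclareMathOperator{\Hom}{Hom} \DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun} \DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Sym}{Sym} \DeclareMathOperator{\Cone}{Cone}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title[Abelian varieties and stacks over Fano varieties]{Derived categories of abelian varieties as components of stacks over Fano varieties}
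\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the derived category of every complex abelian variety embeds into the derived category of a smooth proper Deligne--Mumford stack whose coarse moduli space is a Fano variety. The same holds for every smooth and proper category whose $K$-motive comes from finite quotients of products of curves.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$ and write $\BD(X)$ for the bounded derived category of a smooth variety or stack $X$. Bondal asked whether every smooth projective $X$ has a \emph{Fano host}, that is, a smooth Fano variety $Y$ with a fully faithful functor $\BD(X)\to\BD(Y)$. Hosts are known for complete intersections \cite{KKLL}, for curves \cite{FK,Nar} and for certain K3 surfaces \cite{Ar}.

Kiem and Lee \cite{KL} posed the same question for stacks. Following \cite[Section~2]{KL}, an \emph{orbifold Fano host} of $X$ is a smooth Deligne--Mumford stack $\mathcal Y$ with Fano coarse moduli space such that $\BD(X)$ embeds into $\BD(\mathcal Y)$. They constructed such hosts for Jacobians, among other varieties. Our goal is to construct them for all abelian varieties.

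\begin{theorem}\label{thm:abelian}
Let $A$ be a complex abelian variety and $\Gamma$ a finite, possibly trivial, group of automorphisms of the variety $A$. For some $N$ there is a smooth proper Deligne--Mumford stack $\mathcal Y$ with coarse moduli space the Fano variety $\Sym^N\PP^2$ and a fully faithful functor
\[
\BD([A/\Gamma])\to\BD(\mathcal Y).
\]
In particular, every complex abelian variety has an orbifold Fano host.
\end{theorem}

We deduce this from a criterion that depends only on the motive. A \emph{product-quotient} is a stack $[W^m/H]$, where $W$ is a smooth connected projective curve, $m\ge0$, and $H\subset G_W\wr\FS_m$ for a finite group $G_W\subset\mathrm{Aut}(W)$.

\begin{theorem}\label{thm:main}
Let $\CA$ be a smooth and proper dg category over $\C$. Assume there are finitely many product-quotients $Z_j$ and functors $\Phi_j\colon\CA\to\BD(Z_j)$, $\Psi_j\colon\BD(Z_j)\to\CA$ such that
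\[
\textstyle\sum_j[\Psi_j\circ\Phi_j]=[\id]\quad\text{in }K_0(\CA^\op\otimes\CA).
\]
Then $\CA$ embeds fully faithfully into $\BD(\mathcal Y)$ for a smooth proper Deligne--Mumford stack $\mathcal Y$ with coarse moduli space $\Sym^N\PP^2$.
\end{theorem}

The hypothesis says that the integral $K$-motive of $\CA$ is a summand of that of $\bigsqcup Z_j$. It passes to admissible subcategories, and it holds for $\CA$ if it holds for the components of a semiorthogonal decomposition. The McKay correspondence \cite{BKR,Ha,Me} and the blowup formula therefore give the following.

\begin{corollary}
Orbifold Fano hosts exist for all \'etale quotients of abelian varieties, all generalized Kummer varieties, all smooth projective threefolds birational to an abelian threefold or to $\PP^3$, and all varieties with a full exceptional collection.
\end{corollary}

These results do not settle Bondal's original question. Our stacks have nontrivial generic stabilizers and ramify in codimension one over their coarse spaces. So they are hosts in the sense recalled above, but not in the narrower sense, also considered in \cite{KL}, where inertia is required to be trivial in codimension at most one.

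The strategy is as follows. A formal argument embeds $\CA$ into a category glued from the $\BD(Z_j)$. To place such a gluing inside a host, we show that any gluing kernel occurs as a constituent of an exceptional object.

The difficulty is that an exceptional object deforms with the host, while a kernel with transcendental moduli usually does not. We overcome it in two steps. First we build a Galois cover $V\to\PP^2$ whose branch curve records the algebraic relations among the parameters. Then we use the symmetric group to force all factors of $V^N$ to deform together. A computation of Hochschild cohomology and a mapping torus construction then produce the exceptional object.

Several ideas come from elsewhere. Encoding field relations by incidences goes back to von Staudt; compare \cite{Pa,Va}. Galois closures of generic projections are classical; see \cite{Li}. Geometric realization of gluings was initiated by Orlov \cite{Or}. The use of Thomason's theorem and of finite domination for categories follows Efimov \cite{Ef2}, and the mapping torus is Mather's trick \cite{Ma}.

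Section~\ref{sec:main} contains the construction and proves both theorems, assuming three statements about Hochschild cohomology. Those are proved in Section~\ref{sec:comp}.

\section{The Main Theorem}\label{sec:main}

Unless stated otherwise, a category is a small idempotent complete stable $\infty$-category, linear over a commutative $\QQ$-algebra. A dg category is identified with its category of perfect modules. If a finite group $\Gamma$ acts on $\CC$, then $\CC^\Gamma$ is the category of equivariant objects; its $\Ext$ groups are the invariants of those in $\CC$. We write $\BD^\Gamma(X)=\BD(X)^\Gamma=\BD([X/\Gamma])$.

The \emph{gluing} $\CA_1\times_M\CA_2$ along a bimodule $M$ consists of triples $(x,y,\mu)$ with $\mu\in M(x,y)$. The complex of morphisms from $(x,y,\mu)$ to $(x',y',\mu')$ is the fiber of
\begin{equation}\label{eq:glue}
\CA_1(x,x')\oplus\CA_2(y,y')\to M(x,y'),\qquad (f,g)\mapsto g\mu-\mu'f.
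\end{equation}
We only glue smooth and proper categories along perfect bimodules. The result is again smooth and proper \cite{Or}.

Let $R\subset\C$ be a $\QQ$-subalgebra and $u\colon\CJ\to\CT$ an $R$-linear functor to a $\C$-linear category. We set
\[
\SN_R(\CJ)=\mathrm{HH}^\bullet_R\big(\CJ,\CT(u-,u-)\big).
\]
This is the graded $\C$-algebra of $R$-linear endomorphisms of $u$. The functor $u$ will always be clear from the context.

\subsection{A Galois cover of the plane}

Fix algebraically independent numbers $t_1,\dots,t_n\in\C$. Let $P=\QQ[t_1,\dots,t_n]$, and let $L\subset\C$ be the algebraic closure of its fraction field. Fix a connected Galois cover $\pi\colon W\to\PP^1$ with group $G_W$, defined over $L$. Let $T$ be the tangent bundle of $\PP^1$. For a finite set $\Sigma\subset\PP^1$ with $|\Sigma|\ge3$, the space $H^1(T(-\Sigma))$ is the tangent space to the moduli of the marked line $(\PP^1,\Sigma)$.

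\begin{lemma}\label{lem:staudt}
There is a finite set $\Sigma\subset\PP^1(L)$ containing $0,1,\infty,t_1,\dots,t_n$ and the branch points of $\pi$, and a finite family of pairs $(\varphi,\Sigma_\varphi)$ with $\varphi\in\mathrm{PGL}_2(L)$, $\Sigma_\varphi\subset\Sigma\cap\varphi^{-1}(\Sigma)$ and $|\Sigma_\varphi|\ge3$, such that the map
\[
\delta\colon H^1(T(-\Sigma))^{\oplus2}\to\bigoplus_\varphi H^1(T(-\Sigma_\varphi)),\qquad(\xi,\eta)\mapsto(\xi-\varphi^*\eta)_\varphi
\]
is surjective with kernel of dimension $n$.
\end{lemma}

\begin{proof}
Let $S_0$ consist of $0,1,-1$, the $t_i$ and the finite branch points, and put $L_0=\QQ(S_0)$. For $S_0\subset S\subset L_0$ let $\Omega(S)$ be the $\C$-vector space generated by symbols $[a]$, $a\in S$, with $[0]=[1]=0$ and the relations
\begin{equation}\label{eq:rel}
[a]+[b]=0\ \text{ if }a+b=1,\qquad [c]=a[b]+b[a]\ \text{ if }c=ab,
\end{equation}
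where $a,b\in S\setminus\{0,1\}$ and $c\in S$.

In $\Omega(L_0)$ we have $[-1]=0$, and the identity $a+b=a(1-(-b/a))$ shows that $a\mapsto[a]$ is additive. So it is a derivation, and the $[t_i]$ span $\Omega(L_0)$. Finitely many relations suffice to express every $[a]$, $a\in S_0$, through the $[t_i]$. Each element occurring in these relations is obtained from $S_0$ by finitely many operations $1-a$, $a^{-1}$, $ab$. Let $S$ consist of $S_0$, these elements and all intermediate results. Then the $[t_i]$ span $\Omega(S)$, and the map $[a]\mapsto da$ shows that they form a basis.

Put $\Sigma=S\cup\{\infty\}$. The symbols $[a]$ with $a\ne0,1$ are coordinates on $H^1(T(-\Sigma))$. Choose a maximal linearly independent subset of the relations \eqref{eq:rel}. To a chosen relation of the first kind attach $\varphi(z)=1-z$, and to one of the second kind attach $\varphi(z)=bz$. In both cases take $\Sigma_\varphi=\{0,1,\infty,a\}$. Finally add the pair $(\id,\Sigma)$. The last component of $\delta$ is $\xi-\eta$. On the subspace $\xi=\eta$ the other components are nonzero multiples of the chosen relations.
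\end{proof}

We treat $\varphi$ as an index of this family, so equal transformations may occur several times. For $c\in\Sigma$ let $W_c$ be the reduced fiber of $\pi$. We define a finite set of indices $d$, smooth varieties $X_d$ and smooth subvarieties $S_d\subset W\times\PP^1$ as follows.
\[
\begin{array}{l|l|l}
d&X_d&S_d\\\hline
\ast&\text{point}&W\times\PP^1\\
w&W&W\times\PP^1\\
y&\PP^1&W\times\PP^1\\
\varphi&W&\text{graph of }\varphi\circ\pi\\
(w,c),\ c\in\Sigma&W_c&W_c\times\PP^1\\
(y,c),\ c\in\Sigma&\{c\}&W\times\{c\}\\
(\varphi,c),\ c\in\Sigma_\varphi&W_c&W_c\times\{\varphi(c)\}
\end{array}
\]
Order the indices by the relations generated by
\[
w,y<\ast,\quad\varphi<w,y,\quad(w,c)<w,\quad(y,c)<y,\quad(\varphi,c)<\varphi,(w,c),(y,\varphi(c)).
\]
There are evident projections $S_d\to X_d$. For $d\le d'$ the inclusion $S_d\subset S_{d'}$ induces a map $f\colon X_d\to X_{d'}$. All these maps are $G_W$-equivariant.

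\begin{proposition}\label{prop:V}
There is a smooth projective surface $V$, finite groups $G^0\lhd G\subset\widehat G\subset\mathrm{Aut}(V)$ with $G/G^0=G_W$, and a $G$-equivariant morphism $q\colon V\to W\times\PP^1$ such that
\begin{enumerate}
\item $V/\widehat G\cong\PP^2$;
\item $V/G^0\to W\times\PP^1$ is birational;
\item if $S_d\neq W\times\PP^1$, then $V_d:=q^{-1}(S_d)_{\mathrm{red}}$ is a divisor, and $V\to V/G^0$ ramifies along each of its components.
\end{enumerate}
\end{proposition}

\begin{proof}
Blow up the points of $\Sigma\times\Sigma$ in $\PP^1\times\PP^1$. Blow up further until the total transform $D$ of the fibers over $\Sigma$ of both projections and of the graphs of all $\varphi$ has simple normal crossings. Call the resulting surface $B$, and let $B_W$ be its normalization in the function field of $W\times\PP^1$.

Put $e=2|G_W|$. By Kawamata's covering construction \cite{Ka}, after enlarging $D$ there is a smooth abelian cover of $B$ branched exactly along $D$, with all ramification indices equal to $e$. By Abhyankar's lemma and purity, its compositum $B'$ with $B_W$ is \'etale over it. Thus $B'$ is locally obtained from $B$ by extracting $e$-th roots of equations of the components of $D$.

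Define a finite map $\psi\colon B\to\PP^2$ by three general sections of an ample line bundle that separates $3$-jets at any three points. Call a point of $B$ special if it lies on $D$ or is critical for $\psi$. A dimension count in the spaces of multijets shows that the special points in a fiber of $\psi$ are of one of the following kinds.
\begin{itemize}
\item[(a)] At most two points, each a fold off $D$ or a noncritical smooth point of $D$, whose branches in $\PP^2$ are transversal.
\item[(b)] One noncritical node of $D$.
\item[(c)] One cusp off $D$.
\item[(d)] One fold $\psi(s,v)=(s^2,v)$ at which $D=\{v=h(s)\}$ with $h(0)=0\ne h'(0)$.
\end{itemize}

Let $V$ be the Galois closure of $B'\to\PP^2$. In cases (a) and (b) it is locally obtained by extracting roots of coordinates. In case (c) it is the quotient map $\C^2\to\C^2/\FS_3$. In case (d) one adjoins $s$, and then the $e$-th roots of $v-h(s)$ and $v-h(-s)$, which are local coordinates. So $V$ is smooth.

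Let $\widehat G$, $G$, $G^0$ be the Galois groups of $V$ over $\PP^2$, $B$, $B_W$. Each $V_d$ in (3) is the preimage of a union of components of $D$. Along these the ramification index over $B$ is at least $e$ for $V$, and at most $|G_W|$ for $B_W$.
\end{proof}

We put $V_d=V$ for $d=\ast,w,y$, and denote by $g_d\colon V_d\to X_d$ the natural maps.

\begin{lemma}\label{lem:push}
We have $(Rq_*\CO_{V_d})^{G^0}=\CO_{S_d}$. If $d\le d'$ and $V_{d'}$ is a divisor, then $(Rq_*\CO_{V_d}(V_{d'}))^{G^0}=0$.
\end{lemma}

\begin{proof}
The surface $B_W=V/G^0$ has rational singularities, so the birational map $\rho\colon B_W\to W\times\PP^1$ satisfies $R\rho_*\CO=\CO$. The quotient $V_d/G^0$ is the reduced preimage of $S_d$. Since the fibers of $\rho$ have dimension at most one, its structure sheaf has no higher direct images. The direct image is $\CO_{S_d}$, because the fibers are connected and $S_d$ is smooth.

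For the second claim, consider a $G^0$-invariant rational function with at most simple poles along $V_{d'}$. By Proposition~\ref{prop:V}(3) it has no poles there. Hence $\CO(V_{d'}-V_d)$ and $\CO(V_{d'})$ have the same invariant direct image on $B_W$.
\end{proof}

\subsection{Exceptional objects}

The field $L$ is the filtered union of its subalgebras $R$ that are \'etale over $P$. For large $R$ the diagram $(X_d)$, with its group action, spreads out to smooth projective $R$-schemes $X_{d,R}$.

Let $\CK_R$ be the lax colimit of the categories $\Perf(X_{d,R})$. It is generated by these categories. For $F'$ on $X_{d',R}$ and $F$ on $X_{d,R}$, the complex of morphisms from $F'$ to $F$ is $\mathrm{RHom}(f^*F',F)$ if $d\le d'$, and is zero otherwise. Pullback along $g_d$ followed by pushforward along $V_d\subset V$ defines a $G$-equivariant functor
\[
u\colon\CK_R\to\BD(V).
\]
Put $G_N=G\wr\FS_N$. We also write $u$ for the $G_N$-equivariant functor $\CK_R^{\otimes N}\to\BD(V^N)$, the tensor power being over $R$. The same notation applies with $L$ in place of $R$.

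Let $J$ be the $P$-linear path category of the following quiver with relations. Its vertices are $a$, $o$ and $b_c$ for $c\in\{0,1,\infty,t_1,\dots,t_n\}$. Its arrows are $z_0,z_1\colon a\to o$ and $r_c\colon o\to b_c$. Its relations are
\[
r_\infty z_0=0,\qquad r_c(z_1-cz_0)=0\quad(c\ne\infty).
\]
We send $a$ and $o$ to $\CO(-1)$ and $\CO$ on $X_y=\PP^1$, and $b_c$ to the structure sheaf of $X_{(y,c)}$. This defines a $P$-linear functor $J\to\CK_R^G$. Tensor powers of $J$ are taken over $P$.

By Lemma~\ref{lem:push} and the equality $H^\bullet(W,\CO)^{G_W}=\C$, the images of the vertices in $\BD^G(V)$ are exceptional, and there
\begin{equation}\label{eq:ext}
\begin{gathered}
\Ext^\bullet(a,o)=\C^2,\qquad\Ext^\bullet(a,b_c)=\Ext^\bullet(o,b_c)=\C,\\
\Ext^\bullet(b_c,o)=0.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:exc}
Let $\Pi\subset G_{N-1}$ and $F\in(\CK_L^{\otimes(N-1)})^\Pi$. There is a finite simplicial set $K$ with a $G_N$-action, a vertex $p$ fixed by $\Pi\times G$, and an object $U\in\Fun(K,\CK_L^{\otimes N})^{G_N}$ such that
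\begin{enumerate}
\item $U(p)\cong F\boxtimes o$ as $(\Pi\times G)$-equivariant objects;
\item $u(U)$ is exceptional in $\Fun(K,\BD(V^N))^{G_N}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $R$ over which $F$ is defined. Proposition~\ref{prop:kill} provides a compact $\QQ$-linear category $J'$ and $\FS_{N-1}$- and $\FS_N$-equivariant functors
\[
J^{\otimes(N-1)}\to J'\to J^{\otimes N}
\]
whose composition is $-\boxtimes o$, such that $\SN_\QQ(J')^{G_N}=\C$. Form the pushout of $\QQ$-linear categories with $G_N$-action
\[
\CI=J'\sqcup_{\mathrm{Ind}\,J^{\otimes(N-1)}}\mathrm{Ind}\,\CK_R^{\otimes(N-1)},
\]
where $\mathrm{Ind}$ is induction from $G_{N-1}\times G$ to $G_N$. It maps equivariantly to $\CK_R^{\otimes N}$.

By Proposition~\ref{prop:surface}, the functor $J^{\otimes(N-1)}\to\CK_R^{\otimes(N-1)}$ induces an isomorphism on the $(G_{N-1}\times G)$-invariants of $\SN_\QQ$. The Mayer--Vietoris sequence gives $\SN_\QQ(\CI)^{G_N}=\C$. The category $\CI$ is compact (see Section~\ref{ss:prelim}). It contains $F\boxtimes o$ and the equivariant object $o^{\boxtimes N}$, whose image is exceptional. So Proposition~\ref{prop:finite} applies.
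\end{proof}

\subsection{Realization of gluings}

We call a smooth and proper $L$-linear category $\CA$ \emph{realizable} if for some $N$ and some $\Pi\subset G_N$ there is an $L$-linear functor $\CA\to(\CK_L^{\otimes N})^\Pi$ such that the induced functor $\CA\otimes_L\C\to\BD^\Pi(V^N)$ is fully faithful.

Tensor products of realizable categories are realizable. So is $\Perf([W_L^m/H])$ for $H\subset G_W\wr\FS_m$. Indeed, use the index $w$ and let $\Pi$ be the preimage of $H$ in $G_m$. Pullback along $[V^m/\Pi]\to[W^m/H]$ is fully faithful by Lemma~\ref{lem:push}.

The next lemma allows us to use finite diagrams when checking realizability.

\begin{lemma}\label{lem:absorb}
Let $\Pi\subset G_N$ act on a finite simplicial set $K$. For some $N'$ and $\Pi'\subset G_{N'}$ there is a fully faithful functor $\Fun(K,\BD(V^N))^\Pi\to\BD^{\Pi'}(V^{N'})$ which lifts to a functor $\Fun(K,\CK_L^{\otimes N})^\Pi\to(\CK_L^{\otimes N'})^{\Pi'}$.
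\end{lemma}

\begin{proof}
The double subdivision of Barwick and Kan \cite[Theorem~6.1]{BK} presents the $\infty$-category defined by $K$ as a localization of a finite poset $E$. It is functorial in $K$, so $\Pi$ acts on $E$. Embed $E$ into the cube $[1]^E$ by sending an element to its lower set. For any $\CC$, restriction to $E$ and left Kan extension give fully faithful functors
\[
\Fun(K,\CC)\to\Fun(E,\CC)\to\Fun([1]^E,\CC)=\CC\otimes\Perf(A_2)^{\otimes E}.
\]
They are $\Pi$-equivariant and natural in $\CC$.

The arrow $o\to b_0$ defines a functor $\Perf(A_2)\to\CK_L^G$, which becomes fully faithful in $\BD^G(V)$ by \eqref{eq:ext}. So we can take $N'=N+|E|$ and $\Pi'=G^E\rtimes\Pi$.
\end{proof}

\begin{proposition}\label{prop:glue}
If $\CA_1$, $\CA_2$ and $\CA_2^\op$ are realizable, then so is every gluing $\CA_1\times_M\CA_2$.
\end{proposition}

\begin{proof}
Put $\CB=\CA_2^\op$. Since the categories are smooth and proper, there is an object $F\in\CB\otimes\CA_2$ with $\Hom(F,b\boxtimes y)=\CA_2(b,y)$. Consider the functor from $\CA_1\otimes\CB$ to bimodules that sends $F'$ to $\Hom(-\boxtimes F,F'\boxtimes-)$. It sends $x'\boxtimes b$ to $\CA_1(-,x')\otimes\CA_2(b,-)$, so it is the Yoneda equivalence onto perfect bimodules. Hence we can choose $F'$ with
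\begin{equation}\label{eq:contract}
\Hom_{\CA_1\otimes\CB\otimes\CA_2}(x\boxtimes F,F'\boxtimes y)\cong M(x,y).
\end{equation}

Let $(N_1,\Pi_1)$, $(N_2,\Pi_2)$, $(N_3,\Pi_3)$ come from realizations of $\CA_1$, $\CB$, $\CA_2$, and put $N=N_1+N_2+N_3+1$. Apply Proposition~\ref{prop:exc} to the images of $F$ and $F'$, using the last factor of $V^N$ for $o$ in both cases. We obtain triples $(K,p,U)$ and $(K',p',U')$. Consider the following subgroups of $G_N$:
\[
\Gamma=\Pi_1\times G_{N_2+N_3+1},\quad\Gamma'=G_{N_1+N_2+1}\times\Pi_3,\quad\Gamma''=\Pi_1\times\Pi_2\times\Pi_3\times G.
\]
Let $\widetilde K$ be the union of $G_N\times_\Gamma K$, of $G_N\times_{\Gamma'}K'$, and of the orbit $(G_N/\Gamma'')\times\Delta^1$ of an edge from $p$ to $p'$. A $G_N$-equivariant diagram on $\widetilde K$ consists of a $\Gamma$-equivariant diagram on $K$, a $\Gamma'$-equivariant diagram on $K'$, and a $\Gamma''$-equivariant morphism from the value at $p$ to the value at $p'$. So \eqref{eq:contract} defines a functor
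\[
\CA_1\times_M\CA_2\to\Fun(\widetilde K,\CK_L^{\otimes N})^{G_N},\qquad(x,y,\mu)\mapsto(x\boxtimes U,\ U'\boxtimes y,\ \mu\boxtimes\id_o).
\]

Morphisms between diagrams on $\widetilde K$ are computed by a fiber of the form \eqref{eq:glue}. After we apply $u$, its first two terms are $\CA_1(x,x')\otimes\C$ and $\CA_2(y,y')\otimes\C$, because $u(U)$ and $u(U')$ are exceptional. Its third term is $M(x,y')\otimes\C$ by \eqref{eq:contract}. Thus the functor becomes fully faithful, and Lemma~\ref{lem:absorb} completes the proof.
\end{proof}

\subsection{From gluings to motives}

\begin{lemma}\label{lem:motive}
Under the hypothesis of Theorem~\ref{thm:main}, the category $\CA$ embeds fully faithfully into an iterated gluing of copies of the $\BD(Z_j)$ and of $\Perf(\C)$.
\end{lemma}

\begin{proof}
Consider the endofunctors of $\CA$ that factor through such an iterated gluing. They are closed under shifts, and we claim that they are closed under cones. Let $\nu\colon\Psi'\Phi'\to\Psi''\Phi''$ be a morphism between two of them. Glue the intermediate categories along $\CA(\Psi'-,\Psi''-)$. Then $\Cone(\nu)$ is the composition of $x\mapsto(\Phi'x,\Phi''x,\nu_x)$ with $(x',x'',\mu)\mapsto\Cone(\mu)$.

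These endofunctors therefore form a triangulated subcategory of $\CA^\op\otimes\CA$. It contains all external products, so it is dense. By \cite[Theorem~2.1]{Th}, a dense subcategory contains every object whose class comes from its Grothendieck group. So it contains $\id$. We obtain an iterated gluing $\CC$ and functors $\Phi\colon\CA\to\CC$, $\Psi\colon\CC\to\CA$ with $\Psi\Phi\cong\id$.

Define a $\CC$-bimodule by the homotopy fiber product
\[
M(x,y)=\CC(\Phi\Psi x,y)\times_{\CA(\Psi x,\Psi y)}\CC(x,\Phi\Psi y),
\]
where both maps are given by $\Psi$. Consider the functor $\CA\to\CC\times_M\CC$ sending $x$ to $(\Phi x,\Phi x,(\id,\id))$. Write $\CC(\Phi-,\Phi-)=\CA\oplus Q$, where $Q$ is the fiber of $\Psi$. Then $M(\Phi-,\Phi-)=\CA\oplus Q\oplus Q$, and the map \eqref{eq:glue} is
\[
(f_\CA+f_Q,\ g_\CA+g_Q)\mapsto(g_\CA-f_\CA,\ g_Q,\ -f_Q).
\]
Its fiber is the diagonal copy of $\CA$, so the functor is fully faithful.
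\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $Z_j=[W_j^{m_j}/H_j]$. Choose finite maps $W_j/G_{W_j}\to\PP^1$ and a Galois cover $W\to\PP^1$ dominating all the $W_j$. Let $H'_j\subset G_W\wr\FS_{m_j}$ be the group of all lifts of elements of $H_j$. Pullback from $Z_j$ to $[W^{m_j}/H'_j]$ has pushforward as a left inverse. So we may assume that $W_j=W$ for all $j$.

By Lemma~\ref{lem:motive} we may assume that $\CA$ is an iterated gluing of categories $\BD([W^m/H])$, with $m=0$ allowed. The cover and the finitely many perfect bimodules involved are defined over a finitely generated subfield of $\C$. Let $t_1,\dots,t_n$ be a transcendence basis of that field. Then $\CA=\CA_L\otimes_L\C$ for an iterated gluing $\CA_L$ over $L$.

The opposite of such an iterated gluing is one of the same kind and length. So Proposition~\ref{prop:glue} and induction on the length show that $\CA_L$ is realizable. Hence $\CA$ embeds into $\BD^\Pi(V^N)$ for a subgroup $\Pi$ of $\Gamma=\widehat G\wr\FS_N$.

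Let the group $\Lambda=\{\pm1\}^{\Gamma/\Pi}$ act trivially on $V^N$, and put
\[
\mathcal Y=[V^N/(\Lambda\rtimes\Gamma)].
\]
The category $\BD(\mathcal Y)$ is an orthogonal sum indexed by the $\Gamma$-orbits of characters of $\Lambda$. The summand for the orbit of coordinate characters is $\BD^\Pi(V^N)$. The coarse moduli space of $\mathcal Y$ is $\Sym^N\PP^2$. It is Fano, since $(\PP^2)^N\to\Sym^N\PP^2$ is \'etale in codimension one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abelian}]
Let $A_0$ be $A$ with the action of the linear parts $\gamma_0$ of the elements $\gamma\in\Gamma$. The map $A\to A_0$ given by $x\mapsto\sum_\gamma\gamma_0^{-1}(\gamma x)$ is finite, \'etale and equivariant.

Let $C\subset A_0$ be the preimage of a general complete intersection curve in $A_0/\Gamma$. It is smooth and connected, $\Gamma$ acts on it faithfully, and $\mathrm{Jac}(C)\to A_0$ is surjective. By the theorems of Poincar\'e and Maschke there is an equivariant isogeny $A_0\times A'\to\mathrm{Jac}(C)$, where $\Gamma$ acts on the abelian variety $A'$ by group automorphisms. So we have an equivariant finite \'etale map $A\times A'\to\mathrm{Jac}(C)$.

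An invariant divisor on $C$ of large degree $m$ gives an equivariant projective bundle $\Sym^mC\to\mathrm{Jac}(C)$. Put
\[
Z=\big[\big(C^m\times_{\mathrm{Jac}(C)}(A\times A')\big)/(\FS_m\times\Gamma)\big].
\]
Pullback from $[(A\times A')/\Gamma]$ to $Z$ has pushforward as a left inverse. Pullback from $[A/\Gamma]$ to $[(A\times A')/\Gamma]$ has restriction to $A\times\{0\}$ as a left inverse. So the identity of $\BD([A/\Gamma])$ factors through $\BD(Z)$.

It remains to see that $Z$ is a product-quotient. It is a connected finite \'etale cover of $[C^m/(\Gamma\wr\FS_m)]$, so $\pi_1(Z)$ has finite index in $\pi_1([C/\Gamma])\wr\FS_m$. Hence it contains $\Delta^m$ for some subgroup $\Delta\subset\pi_1(C)$ that is normal of finite index in $\pi_1([C/\Gamma])$. If $W\to C$ is the corresponding cover, then $Z=[W^m/H]$ with $H=\pi_1(Z)/\Delta^m$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Cohomological computations}\label{sec:comp}

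It remains to prove the three results used in Proposition~\ref{prop:exc}.

\subsection{Preliminaries}\label{ss:prelim}

Since $\QQ$ is a localization of the sphere spectrum, $\SN_\QQ(\CJ)$ is the $\Ext$ algebra of $u$ in the $\infty$-category of all functors $\CJ\to\CT$. The underlying complex takes colimits in $\CJ$ to limits.

If $R$ is \'etale over $P$ and $u$ is $R$-linear, then $\SN_P(\CJ)=\SN_R(\CJ)=\SN_\C(\CJ\otimes_R\C)$. For smooth categories the last group satisfies the K\"unneth formula.

We call a $\QQ$-linear category \emph{compact} if it is a compact object of the $\infty$-category of $\QQ$-linear categories, that is, homotopically of finite presentation. Compact categories are closed under finite colimits. They are also closed under attaching cells along a perfect bimodule, and under lax colimits over finite posets. They include $\Perf(X)$ for every smooth quasi-projective variety $X$ over $\QQ$ \cite{TV,Ef1}. In particular $J^{\otimes m}$ and $\CK_R^{\otimes m}$ are compact.

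\begin{lemma}\label{lem:sequence}
Let $Q[t]\subset\C$ be a polynomial ring over a $\QQ$-algebra $Q$, and let $u\colon\CJ\to\CT$ be $Q[t]$-linear. There is a long exact sequence, natural in $\CJ$,
\[
\cdots\to\SN^{j-2}_{Q[t]}(\CJ)\xrightarrow{\ \chi\ }\SN^j_{Q[t]}(\CJ)\to\SN^j_Q(\CJ)\to\SN^{j-1}_{Q[t]}(\CJ)\xrightarrow{\ \chi\ }\cdots
\]
in which $\chi$ is multiplication by a class of degree two.
\end{lemma}

\begin{proof}
Take a flat dg model of $\CJ$. The element $z=t\otimes1-1\otimes t$ is a central nonzerodivisor in $E=\CJ^\op\otimes_Q\CJ$, and $E/z=\CJ^\op\otimes_{Q[t]}\CJ$. Apply $\Ext_{E/z}(-,\CT)$ to the standard triangle $\CJ[1]\to\CJ\otimes^{\mathbb L}_EE/z\to\CJ\to\CJ[2]$.
\end{proof}

\subsection{Computations on the surface}

We begin with $J$. It is a Koszul category. Its minimal resolution has one generator for each arrow, and a generator $h_c\colon a\to b_c$ of degree $-1$ for each relation. By \eqref{eq:ext}, the algebra $\SN_P(J)^G$ is computed by the complex
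\[
\C^{n+5}\to\mathfrak{gl}_2\oplus\C^{n+3}\to\C^{n+3},
\]
whose terms correspond to vertices, arrows and relations. The first map has kernel $\C$ and cokernel $\mathfrak{sl}_2$. The second evaluates a vector field at the $n+3$ marked points. Hence
\begin{equation}\label{eq:NJ}
\SN_P(J)^G=\C\oplus\langle\kappa_1,\dots,\kappa_n\rangle,\qquad\deg\kappa_i=2,
\end{equation}
where $\kappa_i$ is the class of the derivation sending $h_{t_i}$ to $r_{t_i}z_0$ and all other generators to zero.

Differentiation of coefficients $\partial/\partial t_i$ is a derivation of the graded category underlying the resolution. Its commutator with the differential is $\pm\kappa_i$. The same computation applies to tensor powers of the resolution. We conclude that
\begin{equation}\label{eq:dies}
\textstyle\sum_{s=1}^N\kappa_i^{(s)}\in\SN^2_P(J^{\otimes N})\quad\text{vanishes in }\SN^2_Q(J^{\otimes N})
\end{equation}
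for any subring $Q\subset P$ generated over $\QQ$ by variables other than $t_i$. Here $\kappa_i^{(s)}$ is the class $\kappa_i$ in the $s$-th factor.

\begin{proposition}\label{prop:surface}
For every $m$ the restriction $\SN_\QQ(\CK_R^{\otimes m})^{G^m}\to\SN_\QQ(J^{\otimes m})^{G^m}$ is an isomorphism.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:sequence}, applied $n$ times, it suffices to prove this for $\SN_P$. By the K\"unneth formula we may take $m=1$.

As for any diagram of categories \cite{GS}, $\SN_P(\CK_R)$ is computed by a total complex with one term for each chain $d=d_0<\dots<d_k=d'$. This term is placed in degree $k$ and equals
\[
\mathrm{RHom}_{X_{d'}\times V}(\CO_{V_{d'}},\CO_{V_d}),
\]
where both subschemes are embedded as graphs. The subscheme $V_{d'}$ is a local complete intersection. Its normal bundle is $g_{d'}^*T_{X_{d'}}$ if $V_{d'}=V$, and is an extension of $\CO_{V_{d'}}(V_{d'})$ by $g_{d'}^*T_{X_{d'}}$ otherwise. The local $\Ext$ sheaves are the exterior powers of the normal bundle, restricted to $V_d$.

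Take $G$-invariants and use Lemma~\ref{lem:push}. All terms involving $\CO(V_{d'})$ vanish, and two rows remain. The first has terms $R\Gamma(X_d,\CO)^G=\C$. Its cohomology is $\C$, because the poset has a greatest element. The second row is $\Theta[-1]$, where $\Theta$ has terms $R\Gamma(X_d,f^*T_{X_{d'}})^G$. Only $d'=\varphi,w,y$ contribute to $\Theta$.

We simplify $\Theta$ by cancelling pairs of terms joined by an isomorphism:
\begin{itemize}
\item each chain ending in $\varphi$ against the same chain extended by $w$;
\item $(\varphi,c)<w$ against $(\varphi,c)<(w,c)<w$;
\item $(\varphi,c)<y$ against $(\varphi,c)<(y,\varphi(c))<y$.
\end{itemize}
Three groups of chains are left. The chains $w$ and $(w,c)<w$ compute $R\Gamma(W,T_W(-\sum W_c))^G$. This equals $R\Gamma(T(-\Sigma))$, since $\Sigma$ contains the branch points. The chains $y$ and $(y,c)<y$ compute $R\Gamma(T(-\Sigma))$ as well. For each $\varphi$, the chains $\varphi<y$ and $(\varphi,c)<\varphi<y$ compute $R\Gamma(T(-\Sigma_\varphi))[-1]$.

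The remaining differentials are induced by $d\pi$ and $\varphi^*$, followed by forgetting marked points. Thus $\Theta$ is quasi-isomorphic to the map $\delta$ of Lemma~\ref{lem:staudt}, placed in degrees $1$ and $2$. It follows that $\SN_P(\CK_R)^G=\C\oplus\C^n[-2]$.

Finally, apply Lemma~\ref{lem:sequence} to $P$ with $t=t_i$. By \eqref{eq:dies}, the class $\chi$ for $J$ is a nonzero multiple of $\kappa_i$. By naturality it is the restriction of the class $\chi$ for $\CK_R$. So restriction is surjective in degree two, and \eqref{eq:NJ} shows that it is bijective.
\end{proof}

\subsection{Removing the parameters}

The category $J^{\otimes N}$ has higher $\SN_\QQ$ when $n>0$. We remove the invariant part of it by allowing the top cells not to commute with some of the $t_i$.

\begin{proposition}\label{prop:kill}
For $N\ge1$ there is a compact $\QQ$-linear category $J'$ with an $\FS_N$-equivariant functor $J'\to J^{\otimes N}$ such that $\SN_\QQ(J')^{G_N}=\C$. The functor $-\boxtimes o\colon J^{\otimes(N-1)}\to J^{\otimes N}$ lifts $\FS_{N-1}$-equivariantly to $J'$.
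\end{proposition}

\begin{proof}
All cohomology groups in this proof are replaced by their $G_N$-invariants. Put $P_i=\QQ[t_{i+1},\dots,t_n]$ and $x_i=\sum_s\kappa_i^{(s)}$. Let $B_i$ be the quotient of $\C[x_{i+1},\dots,x_n]$ by all monomials of polynomial degree greater than $N$. By \eqref{eq:NJ} we have $\SN_P(J^{\otimes N})=B_0$.

Let $J_0\to J^{\otimes N}$ be the cobar construction of the Koszul dual coalgebra. It is an $\FS_N$-equivariant semifree resolution over $P$. Put $\alpha=(a,\dots,a)$. Let $\beta$ run over the vertices $(b_{t_{j_1}},\dots,b_{t_{j_N}})$, and write $\min\beta=\min_sj_s$. There is exactly one generator $h_\beta\colon\alpha\to\beta$, and it has degree $1-2N$. The dual cocycle represents $\kappa_{j_1}\otimes\dots\otimes\kappa_{j_N}$.

Define $J_i$ by replacing each summand $P\cdot h_\beta$ of $J_0(\alpha,\beta)$ by
\[
(P\otimes_{P_j}P)\cdot h_\beta,\qquad j=\min(i,\min\beta),
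\]
with differential $d(ph_\beta p')=pp'\,dh_\beta$. The vertex $\alpha$ is a source and $\beta$ is a sink, both with endomorphism ring $P$. So $J_i$ is a dg category, and it is $P_i$-linear. Multiplication gives equivariant functors $J_n\to\dots\to J_0$. We claim that restriction identifies
\[
\SN_{P_i}(J_i)=B_i.
\]

Assume this for $i-1$, and apply Lemma~\ref{lem:sequence} to $J_{i-1}$ and $P_{i-1}=P_i[t_i]$. By \eqref{eq:dies}, the nonzero class $x_i\in B_{i-1}$ dies in $\SN_{P_i}(J_{i-1})$. Hence $\chi$ is a nonzero multiple of $x_i$. Multiplication by $x_i$ on $B_{i-1}$ has cokernel $B_i$, and its kernel is the top graded piece $B_{i-1}^{2N}$. Therefore the even part of $\SN_{P_i}(J_{i-1})$ is $B_i$, and its odd part is
\begin{equation}\label{eq:odd}
\SN_{P_i}^{2N+1}(J_{i-1})\xrightarrow{\ \sim\ }B_{i-1}^{2N}.
\end{equation}

We show that passing to $J_i$ removes exactly \eqref{eq:odd}. Let $J^-$ be the common subcategory of $J_i$ and $J_{i-1}$ obtained by deleting the $h_\beta$ with $\min\beta\ge i$. Put $E=P\otimes_{P_i}P$ and $E'=P\otimes_{P_{i-1}}P=E/(t_i\otimes1-1\otimes t_i)$. In the bar complex, morphisms $\alpha\to\beta$ can only be composed with endomorphisms of $\alpha$ and $\beta$. So each orbit of deleted generators contributes the following to the cohomology relative to $J^-$:
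\[
\begin{array}{ll}
\text{for $J_{i-1}$ over $P_{i-1}$:}&\Ext_{E'}(E',\C)[-2N]=\C[-2N],\\
\text{for $J_{i-1}$ over $P_i$:}&\Ext_E(E',\C)[-2N]=\C[-2N]\oplus\C[-2N-1],\\
\text{for $J_i$ over $P_i$:}&\Ext_E(E,\C)[-2N]=\C[-2N].
\end{array}
\]

The orbits correspond to the monomials of degree $N$ in $x_i,\dots,x_n$. Hence the groups in the first line together map isomorphically onto $B_{i-1}^{2N}$. The relative version of Lemma~\ref{lem:sequence} identifies them with the groups of degree $2N+1$ in the second line. By naturality, the latter map isomorphically onto the left side of \eqref{eq:odd}. They also form the kernel of the surjection from the second line to the third, so they are the whole cohomology of $J_{i-1}$ relative to $J_i$ over $P_i$. The long exact sequence of this pair gives $\SN_{P_i}(J_i)=B_i$.

Take $J'=J_n$. It is built from copies of $P$ by finitely many cell attachments along perfect bimodules, so it is compact. Its full subcategory on the vertices with last coordinate $o$ is the same as in $J_0$, and is therefore equivalent to $J^{\otimes(N-1)}$.
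\end{proof}

\subsection{Finite diagrams}

\begin{proposition}\label{prop:finite}
Let a finite group $\Gamma$ act on a compact $\QQ$-linear category $\CI$, and let $u\colon\CI\to\CT$ be an equivariant functor with $\SN_\QQ(\CI)^\Gamma=\C$. Assume that $u(x_0)$ is exceptional in $\CT^\Gamma$ for some $x_0\in\CI^\Gamma$. Let $\Pi\subset\Gamma$ and $x\in\CI^\Pi$. Then there is a finite $\Gamma$-simplicial set $K$, a $\Pi$-fixed vertex $p$, and $U\in\Fun(K,\CI)^\Gamma$ such that $U(p)\cong x$ in $\CI^\Pi$ and $u(U)$ is exceptional in $\Fun(K,\CT)^\Gamma$.
\end{proposition}

\begin{proof}
\emph{Step 1: a strict model.} Replace $\CI$ by the stable subcategory generated by $x_0$ and the translates of $x$ and of a generator, without adding summands. This does not change $\SN_\QQ$. The result is compact among $\QQ$-linear stable $\infty$-categories, because it is finitely generated and has compact idempotent completion.

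Represent $\CI$ by a quasi-category with a strict $\Gamma$-action. After replacing it by $\Fun(E\Gamma,\CI)$, we may regard $x_0$ and $x$ as vertices fixed by $\Gamma$ and $\Pi$. They give a map from the discrete $\Gamma$-set $K_0=\{x_0\}\sqcup\Gamma/\Pi$. Factor it as a relative cell complex with free orbits of cells, followed by a trivial fibration. So we may assume that $\CI$ is obtained from $K_0$ by attaching free orbits of cells. For a simplicial set $K$ over $\CI$, put $\SN(K)=\Ext^\bullet(u|_K,u|_K)$.

\emph{Step 2: stable envelopes.} Consider the following inclusions of finite simplicial sets over $\CI$:
\begin{enumerate}
\item inner horns;
\item $\Lambda^j_0\subset\Delta^j$, $j\ge1$, where the initial edge maps to an equivalence;
\item $S\star\partial\Delta^j\subset S\star\Delta^j$, $j\ge0$, where $S\star\{0\}$ maps to a colimit cone, and the dual inclusions for limits.
\end{enumerate}
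Against a conservative exact categorical fibration of stable $\infty$-categories, a lifting problem of any of these types has a contractible space of solutions. Apply this to $\Fun(\Delta^1,\CT)\to\CT\times\CT$ and the pairs $(u,u[k])$. It shows that pushouts of these inclusions do not change $\SN$.

The small object argument gives a functorial factorization $K\subset K^+\to\CI$, where the first map is a cell complex of these inclusions and the second has the lifting property against them. The construction commutes with filtered colimits. By (1) and (2), $K^+\to\CI$ is a conservative categorical fibration \cite[Proposition~2.4.1.5]{Lu}. By (3), $K^+$ has finite limits and colimits, and the map to $\CI$ preserves them. Conservativity then implies that $K^+$ is stable and $\QQ$-linear, and that functors over $\CI$ between such categories are exact.

\emph{Step 3: a retraction.} We have $\CI^+=\varinjlim K^+$, where $K$ runs over the finite invariant simplicial subsets of $\CI$ containing $K_0$. We claim that the section $\CI\subset\CI^+$ factors up to homotopy through some $K^+$, equivariantly, under $K_0$ and over $\CI$.

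Without the group action this follows from compactness. The mapping spaces involved have $\QQ$-vector spaces as homotopy groups in degrees at least two. For such $\Gamma$-spaces $Y$, homotopy fixed points commute with filtered colimits. Indeed, higher cohomology of $\Gamma$ vanishes on $\QQ$-vector spaces. So the fibers of $Y^{h\Gamma}\to(\tau_{\le1}Y)^{h\Gamma}$ are simply connected, with homotopy groups $(\pi_jY)^\Gamma$ for $j\ge2$. On groupoids, homotopy fixed points are a finite limit. This proves the claim.

Since $\CI$ is free relative to $K_0$ and $K^+\to\CI$ is a fibration, the factorization is represented by a strict equivariant section $s\colon\CI\to K^+$ that is the identity on $K_0$.

\emph{Step 4: the mapping torus.} The finite simplicial set $s(K)$ lies in an invariant $K'\subset K^+$ obtained from $K$ by finitely many of the attachments of Step~2. Restriction identifies $\SN(K^+)=\SN(K')=\SN(K)$. We have two maps $K\to K'$ over $\CI$: the inclusion and $e=s|_K$. The endomorphism $e^*$ of $\SN(K)^\Gamma$ factors through $\SN_\QQ(\CI)^\Gamma=\C$ and preserves the unit. Hence it is a projector onto $\C\cdot1$.

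Let $K''$ be obtained from $K'$ by attaching $K\times\Delta^1$ along these two maps. It maps to $\CI$, constantly along $\Delta^1$. The Mayer--Vietoris sequence computes $\SN(K'')^\Gamma$ from the kernel and cokernel of $1-e^*$. Both are spanned by the unit, so $\SN(K'')^\Gamma=\C\oplus\C[-1]$.

The edge $\{x_0\}\times\Delta^1$ becomes a loop in $K''$. The same computation applies to this loop, because $u(x_0)$ is exceptional. So restriction to the loop is an isomorphism on $\SN(-)^\Gamma$. Collapse the loop to a point. By Mayer--Vietoris once more, the resulting finite $\Gamma$-simplicial set over $\CI$ has $\SN(-)^\Gamma=\C$. Its map to $\CI$ is the required $U$, and $p$ is the vertex $x\in K_0$.
\end{proof}

\end{document}
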